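\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Act}{\Aut_{\mathrm{ct}}}

\title{\bf Cohomologically trivial automorphisms of surfaces of general type in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Act(S)$ be the group of automorphisms of a minimal surface $S$ of general type which act trivially on its cohomology. Over the complex numbers, a theorem of Cai implies an absolute bound for the order of $\Act(S)$. We prove that there is no such bound in any characteristic $p>0$, even for simply connected surfaces. Every cyclic group of order prime to $p$ occurs as a subgroup, and so does every $p$-group with central elementary abelian Frattini subgroup. Conversely, if $S$ is simply connected and $b_2(S)\geq 3$, then $\Act(S)$ is the semidirect product of a normal $p$-group by a cyclic group.
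\end{abstract}

\section{Introduction}\label{s1}
Let $S$ be a minimal surface of general type over an algebraically closed field $\K$ of characteristic $p\geq 0$. An automorphism of $S$ is \emph{cohomologically trivial} if it acts as the identity on $H^*(S,\Z_\ell)$ for every prime $\ell\neq p$. These automorphisms form a finite group $\Act(S)$. Using $\mathbb{Q}_\ell$ in place of $\Z_\ell$ gives the possibly larger group of \emph{numerically trivial} automorphisms.

Over the complex numbers both groups have been studied since the work of Peters \cite{Pe}; see \cite{Cai,CLZ,CL1,CL2}. Cai \cite{Cai} proved that there are at most four numerically trivial automorphisms when $\chi(\cO_S)>188$. The remaining surfaces form a bounded family, so the order is bounded by an absolute constant. The record example of Catanese and Frapporti \cite{CF} has $192$ numerically trivial automorphisms.

In positive characteristic the analogous group is trivial for curves of genus at least two, and Dolgachev and Martin \cite{DM} bounded it for Enriques surfaces. For surfaces of general type the complex arguments break down, because they use the Hodge decomposition to pass from cohomology to regular $2$-forms. To our knowledge it has remained open whether $|\Act(S)|$ is bounded when $p>0$.

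In this paper we show that it is unbounded for every $p>0$, and that this is true of its $p$-part and of its prime-to-$p$ part separately.

\begin{theorem}\label{main}
Let $p>0$. Let $G$ be either a cyclic group of order prime to $p$, or a finite $p$-group whose Frattini subgroup is central and elementary abelian. Then there exist simply connected minimal surfaces $S$ of general type over $\K$, with $b_2(S)\geq 3$ and with $\chi(\cO_S)$ arbitrarily large, such that $\Act(S)$ has a subgroup isomorphic to $G$.
\end{theorem}

The $p$-groups in Theorem \ref{main} include all abelian groups of exponent dividing $p^2$ and all extraspecial $p$-groups. Our second result goes in the opposite direction.

\begin{theorem}\label{conv}
Let $S$ be a simply connected minimal surface of general type over $\K$ with $b_2(S)\geq 3$. Then $\Act(S)=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. For $p=0$, the group $\Act(S)$ is cyclic.
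\end{theorem}

Thus, for $p>0$, a finite group of order prime to $p$ acts faithfully and cohomologically trivially on some surface of this kind if and only if it is cyclic. We do not determine the full list of $p$-groups that occur.

Theorem \ref{conv} has a topological predecessor. Building on work of Edmonds \cite{Ed}, McCooey \cite{Mc} proved that a finite group acting faithfully, locally linearly and homologically trivially on a closed simply connected four-manifold with $b_2\geq 3$ is abelian of rank at most two. We adapt their use of equivariant cohomology so as to allow wild automorphisms, and we exclude rank two by the Hodge index theorem.

\section{Preliminary Results}\label{prel}
Unless otherwise stated, surfaces are nonsingular and projective. Cohomology and fundamental groups are \'etale, $\ell$ is a prime different from $p$, and Tate twists are ignored. We write $e(W)$ for the $\ell$-adic Euler characteristic of $W$, and $C_n$ for a cyclic group of order $n$. If a surface $S$ is simply connected, then $H^1(S,\F_\ell)=H^3(S,\F_\ell)=0$. Hence $H^*(S,\Z_\ell)$ is torsion-free and concentrated in even degrees.

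A finite group of order prime to $p$ can be linearized in the completed local ring of a fixed point. In particular, its fixed locus on a surface is nonsingular. If $\sigma\in\Aut(S)$ has finite order prime to $p$, then by \cite[Theorem 3.2]{DL}
\begin{equation}\label{lef}
e(S^\sigma)=\sum_i(-1)^i\operatorname{Tr}\big(\sigma,H^i(S,\mathbb{Q}_\ell)\big).
\end{equation}

Let a finite group $H$ act on a projective variety $W$, and let $\Lambda$ be $\Z_\ell$ or $\F_\ell$. For equivariant \'etale cohomology we refer to \cite{IZ,Sy}. There is a multiplicative spectral sequence
\begin{equation}\label{borel}
E_2^{ij}=H^i(H,H^j(W,\Lambda))\Longrightarrow H_H^{i+j}(W,\Lambda).
\end{equation}
Suppose that $F\subset W$ is closed and invariant, and that all points outside $F$ have stabilizers of order prime to $\ell$. The equivariant cohomology of the pair $(W,F)$ is then $H^*_c((W\setminus F)/H,\Lambda)$. Therefore
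\begin{equation}\label{loc}
H^i_H(W,\Lambda)\cong H^i_H(F,\Lambda)\qquad\text{for } i>2\dim W.
\end{equation}

From here to the end of Section \ref{proof1} we assume $p>0$. Let $D$ be a simple normal crossing divisor on a surface $X$, and let $f$ be a regular function on $X\setminus D$. A \emph{logarithmic form} is a local section of $\Omega^1_X(\log D)$. We say that $\dd f$ is \emph{clean} at a point $P$ if, near $P$,
$$\dd f=M\eta,$$
where $M$ is a rational function with divisor supported on $D$, and $\eta$ is a logarithmic form not vanishing at $P$. For a component $E$ of $D$, put $R_E=-\ord_E M$. A nonsingular point of $D$ is \emph{special} if it is an isolated zero of the residue of $\eta$ along $D$. Neither notion depends on the choice of $M$.

The local normal form used in the next lemma is that of Giraud \cite{Gi}.

\begin{lemma}\label{cover}
Assume that $\dd f$ is clean at every point of $X$. Let $L=\K(X)(z)$ with $z^p=f$, let $Y$ be the normalization of $X$ in $L$, and let $\tilde S$ be the minimal resolution of $Y$.
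\begin{itemize}
\item[(i)] Each singular point of $Y$ lies over a node or a special point of $D$. Its exceptional curves form a chain. The strict transform of any component of $D$ through that point meets just one curve of the chain, and this curve is an end of the chain.
\item[(ii)] There is a $\K(X)$-linear map $\theta:\Omega^2_{\K(X)}\to\Omega^2_L$ with $\theta(\dd f\wedge\dd\varphi)=\dd z\wedge\dd\varphi$. If $\xi\neq 0$ is a $2$-form regular on $X\setminus D$, then $\theta(\xi)$ is regular on $\tilde S$ if and only if
\begin{equation}\label{lambda}
\lambda_E(\xi):=1+\ord_E\xi+\Big(1-\frac1p\Big)R_E>0
\end{equation}
for every component $E$ of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\K[[u,v]]$ be the completed local ring at $P\in X$, with $D\subset\{uv=0\}$. Write $f=h^p+f_1$, where $f_1$ consists of the terms $c_{ij}u^iv^j$ with $(i,j)\not\equiv(0,0)\pmod p$. Each such term has differential $c_{ij}u^iv^j(i\dlog u+j\dlog v)$. Cleanness therefore gives the following.

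If $P\notin D$, then $f_1$ has a nonzero linear term, and we may take $v=f_1$.

If $D$ is $u=0$, then $f_1=u^ag$ with $g\in\K[[u,v]]$, where either $g(P)\neq0$ and $p\nmid a$, or $g(P)=0$ and $\partial_vg(P)\neq 0$. In the former case we absorb $g$ into $u$. In the latter case we take $v=g$; the residue is then $av$, so $P$ is special exactly when $p\nmid a$.

If $D$ is $uv=0$, then $f_1$ is a unit times $u^av^b$ with $(a,b)\not\equiv(0,0)$. The unit can be absorbed into $u$ or $v$.

In all cases we obtain
$$w^p=u^av^b,\qquad w=z-h,\qquad (a,b)\not\equiv(0,0)\pmod p,$$
and an axis not contained in $D$ has exponent $0$ or $1$. Thus $Y$ is formally isomorphic to the normal toric surface given by the positive quadrant and the character lattice $\Z^2+\Z(a,b)/p$. It is nonsingular if $p$ divides $a$ or $b$. Otherwise its minimal resolution is the toric Hirzebruch--Jung chain. This proves (i).

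(ii) The map $\theta$ is well defined, since $\dd f\neq0$ in $\Omega^1_{\K(X)}$ and $\dd f=0$ in $\Omega^1_L$. Regularity can be checked in the formal coordinates above. By symmetry we may assume $p\nmid b$. Then $w$ and $u$ generate a sublattice of index prime to $p$ in the character lattice. So $\dlog w\wedge\dlog u$ has simple poles along the toric divisors of the resolution, and no other zeros or poles.

Every $2$-form on $X$ pulls back to zero, whence $\dd z\wedge\dlog u=\dd w\wedge\dlog u$. Also $\dd f\wedge\dlog u=-b\,w^p\dlog u\wedge\dlog v$. Write
$$\xi=u^iv^jg_0\,\dlog u\wedge\dlog v,$$
with $g_0\in\K[[u,v]]$ divisible by neither $u$ nor $v$. Then
$$\theta(\xi)=-b^{-1}u^iv^jw^{1-p}g_0\,\dlog w\wedge\dlog u .$$
This form is regular along the strict transforms of the two axes if and only if
$$i-(1-1/p)a>0\quad\text{and}\quad j-(1-1/p)b>0.$$
In that case $u^iv^jw^{1-p}$ also vanishes on every exceptional curve, so the form is regular over $P$. For an axis in $D$ the inequality is (\ref{lambda}). For any other axis it is automatic, since $\xi$ is regular there and the exponent is at most $1$.
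\end{proof}

\section{Background on automorphisms of Artin--Schreier curves}\label{bg}
Let $q$ be a power of $p$, and let $r\in\K[x]$ have degree $d$ and leading coefficient $r_d$. We call $(q,r)$ \emph{admissible} if $p\nmid d$ and $d\geq (p+2)q$. Put
$$t=y^q-y-r(x).$$
Let $\Gamma=\Gamma(q,r)$ be the group of all maps
\begin{equation}\label{maps}
\sigma:(x,y)\mapsto(\mu x+b,\ \mu y+h(x)),\qquad \mu\in\F_q^*,\ b\in\K,\ h\in\K[x],
\end{equation}
such that $t\circ\sigma=\mu t$. It preserves the nonsingular affine curve $t=0$. The condition on $\sigma$ reads $h^q-h=r(\mu x+b)-\mu r(x)$, and hence
\begin{equation}\label{degh}
\deg h\leq\lfloor d/q\rfloor .
\end{equation}

\begin{proposition}\label{real}
Every group $G$ as in Theorem \ref{main} embeds in $\Gamma(q,r)$ for some admissible pair $(q,r)$.
\end{proposition}

\begin{proof}
Let $G$ be cyclic of order prime to $p$. Choose $q\equiv1\pmod{|G|}$, and take $r=x^d$ with $d\equiv1\pmod{p(q-1)}$ large. Then $\Gamma$ contains $(x,y)\mapsto(\mu x,\mu y)$ for all $\mu\in\F_q^*$.

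Now let $G$ be a $p$-group whose Frattini subgroup $N$ is central and elementary abelian, and put $V=G/N$. For $q$ large, embed both $N$ and $V$ in the additive group of $\F_q$. Let $\sigma\in G$ act on $\K[x]$ by $x\mapsto x+b_\sigma$, where $b_\sigma$ is its image in $V$. As $V$ acts freely on the affine line, $H^i(V,\K[x])=0$ for $i>0$.

The inclusion $N\to\F_q\subset\K[x]$ is a $V$-invariant element of $H^1(N,\K[x])$, because $N$ is central. By the inflation-restriction sequence it extends to a cocycle $\sigma\mapsto h_\sigma$ on $G$. The maps $(x,y)\mapsto(x+b_\sigma,y+h_\sigma(x))$ then define a faithful action of $G$.

The cocycle $h_\sigma^q-h_\sigma$ vanishes on $N$, so it comes from $V$. Therefore it equals $r_0(x+b_\sigma)-r_0(x)$ for some $r_0\in\K[x]$. It follows that
$$y^q-y-r_0(x)-(x^q-x)^j$$
is $G$-invariant for each $j\geq1$. Substituting $y+x^j$ for $y$ preserves the shape (\ref{maps}) of the action, and turns this polynomial into $y^q-y-r(x)$ with
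$$r=r_0+(x^q-x)^j-x^{qj}+x^j .$$
For large $j$ prime to $p$ the degree of $r$ is $q(j-1)+1$, and $(q,r)$ is admissible.
\end{proof}

\section{Surfaces on which $\Gamma$ acts trivially in cohomology}\label{constr}
Fix an admissible pair $(q,r)$ and put $m=qd-q-d$. Then $p\nmid m$ and $m\geq(p+1)q$. Choose an integer $n$ with
\begin{equation}\label{condn}
n\geq5,\qquad n\equiv1\pmod{q-1},\qquad \gcd(n,pm)=1,
\end{equation}
and set
$$f=x-t^n,\qquad U=\operatorname{Spec}\K[x,y,z]/(z^p-f).$$
Eliminating $x=z^p+t^n$ identifies $U$ with the affine surface
\begin{equation}\label{surf}
y^q-y=t+r(z^p+t^n)
\end{equation}
in the coordinates $t,z,y$. Thus $U$ is \'etale over the $(t,z)$-plane, and in particular nonsingular. It is also finite and purely inseparable over the $(x,y)$-plane, which we denote by $\A^2$.

For $\sigma$ as in (\ref{maps}) we have $f\circ\sigma=\mu f+b$. Hence $\Gamma$ acts faithfully on $U$, with $z\mapsto\mu^{1/p}z+b^{1/p}$. Our aim is to compactify $U$ in such a way that $\Gamma$ preserves every curve at infinity. We first compactify $\A^2$, in two steps.

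For a primitive vector $(\alpha,\beta)$, let $E_{\alpha,\beta}$ be the toric divisor along which $\ord x=-\alpha$ and $\ord y=-\beta$. Put $\nu=\lfloor d/q\rfloor$. The rays $(-1,0)$, $(0,-1)$, $(1,\nu)$, $(0,1)$ define a Hirzebruch surface, in which the complement of $\A^2$ is $E_{1,\nu}\cup E_{0,1}$. By (\ref{degh}), $\Gamma$ acts on this surface and preserves both curves. Blow up nodes of the boundary until $E_{q,d}$ and $E_{1,d}$ appear. Call the resulting surface $X_1$ and its boundary $D_1$. Each center is the only common point of two invariant curves. So $\Gamma$ acts on $X_1$ and preserves each component of $D_1$.

The function $s=y^q/x^d$ is a coordinate on $E_{q,d}$. Let $P_0\in E_{q,d}$ be the point $s=r_d$.

\begin{lemma}\label{first}
At every point of $D_1\setminus\{P_0\}$, the divisor of $t$ is locally supported on $D_1$, and $\dd f$ is clean with respect to $D_1$. Moreover,
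$$R_{E_{\alpha,\beta}}=(n-1)\max(d\alpha,q\beta)+\max(d\alpha,\beta),$$
and $D_1\setminus\{P_0\}$ contains just one special point.
\end{lemma}

\begin{proof}
Let $P\in D_1\setminus\{P_0\}$, and let $\Sigma$ be the cone spanned by the rays of the toric divisors through $P$. It contains a ray belonging to $D_1$. A monomial $x^iy^j$ is regular at $P$ if $i\alpha+j\beta\leq0$ on $\Sigma$. It vanishes at $P$ if, in addition, this linear form is not identically zero on $\Sigma$. Neither $d\alpha-q\beta$ nor $d\alpha-\beta$ changes sign on $\Sigma$.

If $d\alpha\geq q\beta$ on $\Sigma$, then $1/x$ and $y/x^d$ vanish at $P$. So $t/x^d$ has the nonzero value $s(P)-r_d$ there. If $d\alpha\leq q\beta$ on $\Sigma$, then $1/y$ and $x^i/y^q$, for $0\leq i<d$, vanish at $P$. So $t/y^q$ has the nonzero value $1-r_ds^{-1}(P)$. This proves the claim on $t$, and shows that $1/t$ is regular at $P$.

Next we use
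$$\dd f=\dd x+nt^{n-1}\big(\dd y+r'(x)\dd x\big).$$
Suppose that $d\alpha\geq\beta$ on $\Sigma$. Then $1/x$ vanishes at $P$, and $\dlog x$ is a nonvanishing logarithmic form. The form $\dd y/x^d$ is logarithmic, and it vanishes at $P$ unless $\Sigma$ is the ray $(1,d)$. Indeed, off the axis $y=0$ it is $(y/x^d)\dlog y$, while on that axis it is
$$x^{\nu-d}\big(\dd(y/x^\nu)+\nu(y/x^\nu)\dlog x\big).$$
Thus, modulo logarithmic forms vanishing at $P$,
\begin{equation}\label{lead}
\frac{\dd f}{nt^{n-1}x^d}\equiv d\,r_d\dlog x+\frac{\dd y}{x^d}.
\end{equation}
The right side does not vanish at $P$. This includes the case of the ray $(1,d)$, where $\dlog x,\dlog y$ form a basis of the logarithmic forms.

Suppose that $d\alpha\leq\beta$ on $\Sigma$ and that $\Sigma$ is not the ray $(1,d)$. Then the logarithmic forms $x^{i-1}\dd x/y$, for $1\leq i\leq d$, vanish at $P$. Hence $\dd f/(nt^{n-1}y)\equiv\dlog y$, which does not vanish at $P$.

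This proves cleanness and the formula for $R$. The residues of these leading forms are constant along each component other than $E_{1,d}$. On $E_{1,d}$ the residue of (\ref{lead}) is $-d\,(r_d+y/x^d)$, which has exactly one zero.
\end{proof}

Let $u$ be a monomial in $x,y$ of order one along $E_{q,d}$, and put $v=u^{qd}t$. Near $P_0$, the restriction of $v$ to $E_{q,d}$ is a unit times $s-r_d$. So $u,v$ are local parameters at $P_0$. By Lemma \ref{first}, the closure $\mathcal C$ of the curve $t=0$ meets $D_1$ only at $P_0$, and it does so transversally.

Let $F_{i,j}$ denote the monomial divisor over $P_0$ with $\ord u=i$ and $\ord v=j$. We include $F_{1,0}=E_{q,d}$ and $F_{0,1}=\mathcal C$. Blow up $P_0$, and then nodes of the total transform of $uv=0$, until
$$F^*=F_{n,\,nqd+m}$$
appears. This is possible because $\gcd(n,m)=1$. Let $X$ be the resulting surface, and let $D$ be the union of $X\setminus\A^2$ and the strict transform of $\mathcal C$. As before, $\Gamma$ acts on $X$ and preserves each component of $D$. Two components of $D$ have at most one common point.

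\begin{lemma}\label{second}
The form $\dd f$ is clean with respect to $D$ at every point of $X$, and
$$R_{F_{i,j}}=-\min\big(mi,\ n(j-qdi)\big).$$
Each component of $D$ contains at most one special point.
\end{lemma}

\begin{proof}
On $\A^2$ the forms $\dd x,\dd t$ are a basis of $\Omega^1$, and $\dd f=\dd x-nt^n\dlog t$. So $\dd f$ is clean there, and its residue along $\mathcal C$ is identically zero. By Lemma \ref{first}, only the points over $P_0$ remain.

At $P_0$, both $u^qx$ and $u^dy$ are units. Hence
\begin{equation}\label{vol}
\dd x\wedge\dd y=(\text{unit})\cdot u^{-q-d}\,\dlog u\wedge\dd v .
\end{equation}
Write $\dd x=A\dlog u+B\,\dd v$. As $p\mid q$, we have $\dd x=u^{-q}\dd(u^qx)$, so $u^qB$ is regular at $P_0$. For the same reason $\dd t=u^{-qd}\dd v$. Comparing $\dd x\wedge\dd t=-\dd x\wedge\dd y$ with (\ref{vol}) gives $A=A_0u^m$ for a unit $A_0$. Thus
\begin{equation}\label{df}
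\dd f=A_0u^m\dlog u+(vB-nt^n)\dlog v .
\end{equation}

The monomials $u^m$ and $t^n=v^nu^{-nqd}$ have the same order along $F^*$. So at any point $P$ of $X$ over $P_0$, one of them divides the other. Call that one $M$. For every nonzero $(i,j)$ with $i,j\geq0$ we have
$$j-qi>\min\big(mi,\ n(j-qdi)\big).$$
In fact, if $j\geq qdi$ then $j-qi>mi$, and if $j<qdi$ then $j-qi>j-qdi\geq n(j-qdi)$. Therefore $vB/M$ vanishes at $P$. Since $\dlog u,\dlog v$ form a basis of the logarithmic forms at $P$, (\ref{df}) shows that $\dd f/M$ is a nonvanishing logarithmic form. This gives cleanness and the formula for $R$.

The residue of $\dd f/M$ along an exceptional curve $F_{i,j}$ is
$$iA_0(P_0)\,u^m/M-nj\,t^n/M .$$
Away from the nodes this is constant unless $F_{i,j}=F^*$. On $F^*$ the function $t^n/u^m$ is a coordinate, and the residue has one zero.
\end{proof}

We may now apply Lemma \ref{cover} to $X$, $D$ and $f$. The resulting surface $\tilde S$ contains $U$ as the preimage of $\A^2$, and $\Gamma$ acts on it.

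\begin{proposition}\label{inv}
The group $\Gamma$ preserves every irreducible component of $\tilde S\setminus U$.
\end{proposition}

\begin{proof}
The map $Y\to X$ is a homeomorphism, so the strict transforms of the components of $D$ are invariant. The nodes of $D$ are fixed by $\Gamma$. Since $\Gamma$ multiplies $\dd f$ by constants, it permutes the special points of each component of $D$. By Lemma \ref{second} these are fixed too. Hence each exceptional chain in Lemma \ref{cover}(i) is invariant. One end of the chain is singled out by meeting an invariant curve, so every curve of the chain is invariant.
\end{proof}

Put $\omega=\theta(\dd x\wedge\dd y)$. From $\dd f\wedge\dd t=-\dd x\wedge\dd y$ we get $\omega=\dd t\wedge\dd z$. By (\ref{surf}), this form is regular and nowhere zero on $U$.

\begin{proposition}\label{forms}
Let $k,l\geq0$ be integers with $k+l\leq(n-3)/2$. Then $x^kt^l\omega$ is regular on $\tilde S$ if and only if
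\begin{equation}\label{reg}
kq<\frac mp+\frac{(l+1)m}{n}.
\end{equation}
\end{proposition}

\begin{proof}
We evaluate (\ref{lambda}) for $\xi=x^kt^l\,\dd x\wedge\dd y$.

For a component $E_{\alpha,\beta}$ of $D$, put $\tau=\max(d\alpha,q\beta)$. This is the pole order of $t$, and $0\leq\alpha\leq\alpha+\beta\leq\tau$. By Lemma \ref{first},
$$\lambda_{E_{\alpha,\beta}}(\xi)>-(\alpha+\beta)-k\alpha-l\tau+\tfrac12(n-1)\tau\geq0 .$$

For $F_{i,j}$, put $\delta=j-qdi$, the order of $t$. By (\ref{vol}) and Lemma \ref{second},
$$\lambda_{F_{i,j}}(\xi)=mi+(l+1)\delta-kqi-\Big(1-\frac1p\Big)\min(mi,n\delta).$$
As a function of $(i,j)$ this is linear on either side of the ray of $F^*$. It is positive at $(1,0)$ by the previous paragraph, and it equals $l+1$ at $(0,1)$. So it is positive on all the $F_{i,j}$ if and only if it is positive on $F^*$. There $(i,\delta)=(n,m)$, and the value is $nm/p+(l+1)m-kqn$.
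\end{proof}

\begin{proposition}\label{triv}
The surface $\tilde S$ is of general type. Its minimal model $S$ is simply connected and contains $U$. Moreover, $b_2(S)$ is the number of components of $S\setminus U$, and $\Gamma$ is a subgroup of $\Act(S)$.
\end{proposition}

\begin{proof}
Since $n\geq5$ and $m>pq$, the forms $\omega$, $x\omega$, $t\omega$ are regular by Proposition \ref{forms}. The functions $x$ and $t$ are algebraically independent. Hence the canonical map has two-dimensional image, and $\tilde S$ is of general type.

Every curve contracted by $\tilde S\to S$ lies in the zero divisor of $\omega$, so it is disjoint from $U$. Thus $U$ is an affine open subset of $S$, and $B=S\setminus U$ has pure dimension one. By the uniqueness of the minimal model, $\Gamma$ acts on $S$. By Proposition \ref{inv} it preserves every component of $B$.

The rational function field $\K(x^{1/p},y^{1/p})$ is a purely inseparable extension of $\K(S)$. Choose a nonsingular projective model $X'$ of it with a morphism to $S$. A connected \'etale cover of $S$ stays connected over $X'$, because separable and purely inseparable extensions are linearly disjoint. As $X'$ is simply connected, so is $S$.

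Finally, $U\to\A^2$ is a finite universal homeomorphism. Hence $H^i_c(U,\Z_\ell)=H^i_c(\A^2,\Z_\ell)=0$ for $i\neq4$. Restriction therefore gives a $\Gamma$-equivariant isomorphism
$$H^2(S,\Z_\ell)\cong H^2(B,\Z_\ell)=\bigoplus_{E\subset B}\Z_\ell ,$$
where $E$ runs over the components of $B$. So $\Gamma$ acts trivially on $H^2(S,\Z_\ell)$. It also acts trivially in degrees $0$ and $4$, and the odd cohomology is zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}
By Proposition \ref{real}, we may assume $G\subset\Gamma(q,r)$ with $(q,r)$ admissible. Keep $(q,r)$ fixed, and let $n$ tend to infinity subject to (\ref{condn}). By Proposition \ref{triv}, it remains to show that $\chi(\cO_S)\to\infty$ and that $b_2(S)\geq3$ for large $n$.

Let $T_0$ and $T_\infty$ be the divisors of zeros and poles of $t$ on $S$. They are linearly equivalent and have no common component, so they are nef. Put $N=\lfloor(n-3)/2\rfloor$. By Proposition \ref{forms}, both $\omega$ and $t^N\omega$ are regular. Hence
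\begin{equation}\label{big}
\operatorname{div}(\omega)\geq NT_\infty .
\end{equation}
The Hodge index theorem gives $K_S\cdot T_\infty>0$, and so $K_S^2\geq N$. Since $e(S)=b_2(S)+2>0$, Noether's formula yields $12\chi(\cO_S)>N$.

\begin{lemma}\label{pencil}
For large $n$, the function $t$ defines a morphism $S\to\mathbb{P}^1$.
\end{lemma}

\begin{proof}
Let $S'\to S$ be a sequence of blow-ups on which $t$ becomes a morphism, and let $T'$ be a fiber. The generic fiber is the normalization of the plane curve (\ref{surf}) over $\K(t)$, which has degree $pd$. Therefore
$$K_S\cdot T_\infty\leq K_{S'}\cdot T'\leq pd(pd-3).$$
On the other hand, (\ref{big}) gives $K_S\cdot T_\infty\geq NT_\infty^2$. For $N>(pd)^2$ it follows that $T_0\cdot T_\infty=T_\infty^2=0$. So $T_0$ and $T_\infty$ are disjoint.
\end{proof}

We now find three distinct components of $B=S\setminus U$. As $t$ is regular on $U$, some component of $B$ lies over $t=\infty$. As $U$ contains no complete curve, some component of $B$ dominates $\mathbb{P}^1$.

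For the third, put $k=\lceil m/(pq)\rceil$ and $l=\lfloor n/3\rfloor$. For large $n$ we have $k+l\leq(n-3)/2$ and $n\geq pm$. Since $p\nmid m$ and $m\geq3q$,
$$\frac mp+\frac mn\leq\frac{m+1}{p}\leq kq<\frac mp+q<\frac mp+\frac{(l+1)m}{n}.$$
By Proposition \ref{forms}, $x^kt^l\omega$ is regular and $x^k\omega$ is not. Any polar curve of $x^k\omega$ on $S$ is therefore a component of $B$ lying over $t=0$. Hence $b_2(S)\geq3$ by Proposition \ref{triv}, and Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{conv}}\label{proof2}
Let $S$ be as in Theorem \ref{conv}. Put $G=\Act(S)$ and $e=e(S)=b_2+2\geq5$. The spectral sequence arguments below follow their topological counterparts in \cite{Ed,Mc}.

\begin{lemma}\label{fix}
If $\sigma\in G$ has prime order $\ell\neq p$, then $S^\sigma$ is a disjoint union of points and nonsingular rational curves. Each of these curves is $G$-invariant.
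\end{lemma}

\begin{proof}
Put $H=\langle\sigma\rangle$ and $F=S^\sigma$. The spectral sequence (\ref{borel}) for $S$ with coefficients $\Z_\ell$ is concentrated in even degrees. By (\ref{loc}), $H^5_H(F,\Z_\ell)=0$. As $H$ acts trivially on $F$, the K\"unneth formula shows that this group contains $H^4(H,\Z_\ell)\otimes H^1(F,\Z_\ell)$. Hence $H^1(F,\Z_\ell)=0$, and every curve $E$ in the nonsingular locus $F$ is rational.

By adjunction $E^2=-2-K_S\cdot E<0$. For $\tau\in G$ we then have $\tau(E)\cdot E=E^2<0$, so $\tau(E)=E$.
\end{proof}

\begin{lemma}\label{rank}
For $\ell\neq p$, the group $G$ has no subgroup $C_\ell\times C_\ell$.
\end{lemma}

\begin{proof}
Suppose that $A$ is such a subgroup. We first show that $A$ has exactly $e$ fixed points.

Consider (\ref{borel}) with coefficients $\F_\ell$. Only the rows $j=0,2,4$ are nonzero, so $E_2=E_3$. Let $0\neq a\in H^2(S,\F_\ell)$. Since $b_2\geq3$, there is a class $a'$, linearly independent of $a$, with $aa'=0$. Then
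$$0=d_3(aa')=d_3(a)\otimes a'+d_3(a')\otimes a,$$
whence $d_3(a)=0$. The algebra $E_2$ is generated by $H^*(A,\F_\ell)$ and $H^2(S,\F_\ell)$, so the spectral sequence degenerates. As $\dim H^i(A,\F_\ell)=i+1$, we get $\dim H^i_A(S,\F_\ell)=e\,(i-1)$ for $i\geq4$.

The set $S^A$ is finite, since $A$ cannot act faithfully on the normal line of a fixed curve. Its complement is a finite union of locally closed sets $W$, each with a constant cyclic stabilizer $A_W$. The compactly supported equivariant cohomology of $W$ is $H^*(A_W,\F_\ell)\otimes H^*_c(W/A,\F_\ell)$. Its dimension in degree $i$ is bounded independently of $i$. Hence $\dim H^i_A(S,\F_\ell)=|S^A|\,i+O(1)$, and $|S^A|=e$.

Let $Z$ be the union of the curves fixed pointwise by nontrivial elements of $A$. At a point of $S^A$, the group acts on the tangent plane by two independent characters. So exactly two components of $Z$ pass through that point, and they are transversal. Distinct components meet nowhere else: if they meet, their pointwise stabilizers are distinct and generate $A$. By Lemma \ref{fix}, each component $E$ is a projective line on which $A$ acts through a group of order $\ell$. Thus $E$ contains exactly two points of $S^A$.

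It follows that $Z$ has $e$ components, and that each of them satisfies
$$(K_S+Z)\cdot E=-2+(Z-E)\cdot E=0 .$$
Consequently $(K_S+Z)^2=(K_S+Z)\cdot K_S\geq K_S^2>0$. By the Hodge index theorem, the numerical classes of the components span a negative definite space.

These classes are linearly independent. Indeed, a relation would equate two effective divisors with no common component. Their common class would have nonnegative square, so it would be zero, and both divisors would be zero. Hence $e\leq b_2$, a contradiction.
\end{proof}

\begin{lemma}\label{quat}
For $p\neq2$, the group $G$ has no quaternion subgroup of order $8$.
\end{lemma}

\begin{proof}
Let $H$ be such a subgroup. Let $F$ be the fixed locus of its involution, consisting of $a$ isolated points and $c$ rational curves. By (\ref{lef}), $a+2c=e$.

An element $\tau\in H$ of order $4$ has $S^\tau\subset F$ and $e(S^\tau)=e$. It preserves each curve of $F$, and its fixed locus on that curve has Euler characteristic $2$. So $\tau$ fixes all the isolated points of $F$. Thus $H$ preserves each component of $F$, and it acts freely outside $F$.

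For $i>0$, the group $H^i(H,\Z_2)$ has order $8,1,4,1$ according as $i\equiv0,1,2,3\pmod4$. Hence (\ref{borel}) degenerates for both $S$ and $F$. Comparing orders in (\ref{loc}) for $i=8$ gives
$$8\cdot4^{b_2}\cdot8=8^a\cdot32^c .$$
That is, $2e+2=3a+5c$. So $a+c=2$ and $e\leq4$, a contradiction.
\end{proof}

\begin{lemma}\label{norm}
If $A\subset G$ has prime order $\ell\neq p$, then its normalizer and its centralizer in $G$ coincide.
\end{lemma}

\begin{proof}
Suppose that $\tau\in G$ induces on $A$ an automorphism of order $k\geq2$. As $k$ divides $\ell-1$, we may assume that the order of $\tau$ is prime to $\ell$. It may be divisible by $p$. Put $H=A\rtimes\langle\tau\rangle$ and $F=S^A$. The stabilizers in $H$ of points outside $F$ have order prime to $\ell$, so (\ref{loc}) applies.

For $i>0$, the group $H^i(H,\Z_\ell)=H^i(A,\Z_\ell)^{\langle\tau\rangle}$ has length one if $2k\mid i$, and is zero otherwise. In particular (\ref{borel}) degenerates for $S$ and for each curve of $F$. Therefore $H^{4k}_H(S,\Z_\ell)$ has length at most $2$, while $H^{4k+2}_H(S,\Z_\ell)$ has length $b_2$.

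Now compute the same groups on $F$. Each curve of $F$ is $H$-invariant, and contributes length one in both degrees. An orbit of isolated points, with stabilizer $H'\supset A$, contributes $H^*(H',\Z_\ell)$. This has length one in degree $4k$, and length at most one in degree $4k+2$. So the length in degree $4k+2$ is at most the length in degree $4k$. Hence $b_2\leq2$, a contradiction.
\end{proof}

Let $T$ be a nontrivial Sylow $\ell$-subgroup of $G$, with $\ell\neq p$. By Lemma \ref{rank}, $T$ is cyclic or generalized quaternion. By Lemma \ref{quat}, it is cyclic.

The normalizer of $T$ acts on $T$ through a group of order prime to $\ell$. By Lemma \ref{norm} it acts trivially on the subgroup of order $\ell$, and hence it centralizes $T$. Burnside's transfer theorem now provides a normal $\ell$-complement in $G$.

Let $P$ be the intersection of these complements over all $\ell\neq p$. It is a normal Sylow $p$-subgroup of $G$, and it is trivial if $p=0$. The quotient $G/P$ embeds in a product of cyclic groups of pairwise coprime orders, so it is cyclic. The extension splits by the Schur--Zassenhaus theorem, and Theorem \ref{conv} follows.

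\end{document}
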